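\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\B}{\mathbb B}
\newcommand{\K}{\mathcal K_\theta}
\newcommand{\cL}{\mathcal L}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The sharp range of inverse curvature flows in the ball]{The sharp range of inverse curvature flows for capillary hypersurfaces in the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider convex capillary hypersurfaces in the unit ball which expand with speed $F^{-p}$, where $F$ is a concave curvature function. We determine all $F$, all $p>0$ and all contact angles $\theta\in(0,\pi)$ for which strict convexity is preserved and the flow converges to a flat ball. At obtuse angles the initial principal curvatures are assumed to be less than $1/|\cos\theta|$, and this constant is optimal. We also find a critical dimension: at an obtuse angle, the inverse mean curvature flow has a rotationally symmetric solution that stays strictly convex and converges to a flat ball if and only if $n\le10$.
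\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper asks which inverse curvature flows carry convex capillary hypersurfaces in the unit ball to a flat ball. Let $n\ge2$ and $\theta\in(0,\pi)$. Let $\Sigma$ be given by a smooth immersion $x:\bar\B^n\to\R^{n+1}$ with unit normal $\nu$ and outward unit conormal $\mu$. We call $\Sigma$ \emph{$\theta$-capillary} if
\begin{equation}\label{bc}
x=\sin\theta\,\mu-\cos\theta\,\nu\qquad\text{on }\partial\B^n.
\end{equation}
For a properly embedded hypersurface of $\bar\B^{n+1}$, this says that $\Sigma$ meets $\Sp^n$ at the angle $\theta$. The models are the spherical caps and the flat balls
\begin{align*}
C_{\theta,r}(e)&=\bigl\{x\in\bar\B^{n+1}:\ |x-\sqrt{r^2+2r\cos\theta+1}\,e|=r\bigr\},\\
C_{\theta,\infty}(e)&=\{x\in\bar\B^{n+1}:\ \ip xe=\cos\theta\},\qquad e\in\Sp^n.
\end{align*}

The principal curvatures $\kappa_1,\dots,\kappa_n$ are the eigenvalues of $\mathcal W=d\nu$. We say that $\Sigma$ is strictly convex if they are positive, and weakly convex if they are nonnegative. Let $\K$ be the class of $\theta$-capillary hypersurfaces with
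\begin{equation}\label{class}
\kappa_i>0\quad\text{and}\quad 1+\kappa_i\cos\theta>0\qquad\text{for all } i.
\end{equation}
Its members are properly embedded in $\bar\B^{n+1}$, by Lemma \ref{geom}. For $\theta\le\frac\pi2$ the second condition is automatic, so $\K$ consists of all strictly convex $\theta$-capillary hypersurfaces.

For $p>0$ we study the flow
\begin{equation}\label{flow}
\left\{\begin{aligned}
(\partial_tx)^\perp&=F(\kappa)^{-p}\,\nu&&\text{in }\bar\B^n\times[0,T^*),\\
x&=\sin\theta\,\mu-\cos\theta\,\nu&&\text{on }\partial\B^n\times[0,T^*),\\
x(\bar\B^n,0)&=\Sigma,
\end{aligned}\right.
\end{equation}
where $T^*$ is the maximal existence time. The flow hypersurfaces $\Sigma_t$ \emph{converge to a flat ball} if, for some $e\in\Sp^n$, we have $\nu\to-e$ and $\ip xe\to\cos\theta$ uniformly as $t\to T^*$. Our standing hypothesis on $F$ is the following.

\begin{assump}\label{assum}
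$\Gamma\subset\R^n$ is an open, convex, symmetric cone which contains the positive cone $\Gamma^+$. The function $F\in C^\infty(\Gamma)\cap C^0(\bar\Gamma)$ is symmetric, and
\begin{itemize}
\item[(i)] $F>0$ in $\Gamma$, $F=0$ on $\partial\Gamma$, and $F(1,\dots,1)=1$;
\item[(ii)] $F$ is homogeneous of degree one;
\item[(iii)] $F_i:=\partial F/\partial\kappa_i>0$ in $\Gamma$;
\item[(iv)] $F$ is concave on $\Gamma^+$.
\end{itemize}
\end{assump}

A positive function $G$ of $k$ positive variables is \emph{inverse concave} if $G_*(r)=G(r_1^{-1},\dots,r_k^{-1})^{-1}$ is concave. We do not require this of $F$. If $\Gamma\ne\Gamma^+$, then $\Gamma$ contains the open faces of $\Gamma^+$, and we put
\[
F^\flat(\kappa_2,\dots,\kappa_n)=F(0,\kappa_2,\dots,\kappa_n),\qquad \kappa_2,\dots,\kappa_n>0.
\]
Our main result is a classification.

\begin{thm}\label{main}
Let $F$ satisfy Assumption \ref{assum}, and let $p>0$ and $\theta\in(0,\pi)$. The following are equivalent.
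\begin{itemize}
\item[(1)] For every $\Sigma\in\K$, the solution of \eqref{flow} is strictly convex on $[0,T^*)$ and converges to a flat ball.
\item[(2)] One of the following holds:
\begin{itemize}
\item[(a)] $\Gamma=\Gamma^+$, with no restriction on $p$ or $\theta$;
\item[(b)] $\Gamma\neq\Gamma^+$, $p=1$, $\theta\le\frac\pi2$, and $F^\flat$ is inverse concave.
\end{itemize}
\end{itemize}
In that case $T^*<\infty$, $\Sigma_t\in\K$ for all $t<T^*$, and the convergence holds in $C^{1,\alpha}$ for every $\alpha<1$. Otherwise some $\Sigma\in\K$ loses strict convexity before $T^*$.
\end{thm}

\begin{rem}
Write $E_k$ for the normalized elementary symmetric functions. Case (a) contains $(E_n/E_\ell)^{1/(n-\ell)}$, and so all negative powers of the Gauss curvature are admissible speeds. It also contains $(\frac1n\sum\kappa_i^{-2})^{-1/2}$, which is not inverse concave. For $n=2$ the function $F^\flat$ is linear, so the last condition in (b) always holds.
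\end{rem}

Inverse curvature flows of closed hypersurfaces in $\R^{n+1}$ go back to Gerhardt \cite{G90} and Urbas \cite{U90}. Convergence to an equator of the sphere was proved by Gerhardt \cite{G15} and by Makowski and Scheuer \cite{MS}; the latter allow every $p>0$ when $\Gamma=\Gamma^+$. In the ball, Lambert and Scheuer \cite{LS16} treated the inverse mean curvature flow with $\theta=\frac\pi2$. The closest earlier result is the extension of their theorem by Pan and Yang.

\begin{thmA}[\cite{PY}]
Let $F$ satisfy Assumption \ref{assum} and be inverse concave. Let $p=1$ and $\theta\in(0,\frac\pi2]$. Then the flow \eqref{flow} from a properly embedded, strictly convex $\theta$-capillary hypersurface stays strictly convex and converges to a flat ball in finite time.
\end{thmA}

Inverse concavity of $F$ implies that of $F^\flat$, so Theorem \ref{main} contains Theorem A. Other flows in the ball have since been studied, also for $\theta\le\frac\pi2$: locally constrained flows by Pan and Scheuer \cite{PS}, and contracting free boundary flows by Luo, Wei and Zhou \cite{LWZ}. The condition on $F^\flat$ is due to Andrews, McCoy and Zheng \cite{AMZ}, who showed that it governs the loss of convexity in closed contracting flows. Kr\"oner and Scheuer \cite{KS} adapted their example to the speed $H^{-p}$, $p>1$.

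Our estimates do not depend on an initial lower bound for $F$. The flow can therefore start from hypersurfaces on which $F$ vanishes somewhere.

\begin{cor}\label{weak}
Assume (a) or (b). Let $\Sigma$ be a $\theta$-capillary hypersurface with $1+\kappa_i\cos\theta>0$ which is a $C^2$ limit of members of $\K$ and is not a flat ball. Then there is a smooth solution $\Sigma_t\in\K$, $0<t<T^*$, which tends to $\Sigma$ in the Hausdorff distance as $t\to0$ and converges to a flat ball as $t\to T^*$.
\end{cor}

For $\theta\le\frac\pi2$, every properly embedded, weakly convex, non-flat $\theta$-capillary hypersurface is such a limit; see \cite{LS17} and \cite[Appendix A]{HWYZ}.

The second part of the paper examines obtuse angles more closely. First, the curvature bound in \eqref{class} cannot be relaxed, whatever the speed.

\begin{thm}\label{sharp}
Let $\theta\in(\frac\pi2,\pi)$ and $\varepsilon>0$. There is a properly embedded $\theta$-capillary hypersurface with $0<\kappa_i<|\cos\theta|^{-1}+\varepsilon$ whose flow \eqref{flow} does not converge to a flat ball, for any $F$ and any $p$.
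\end{thm}

By Theorem \ref{main}, the inverse mean curvature flow does not preserve $\K$ at an obtuse angle. One may hope to repair this by a stronger hypothesis, such as closeness to a spherical cap. In high dimensions the caps themselves are counterexamples.

\begin{thm}\label{crit}
Let $\theta\in(\frac\pi2,\pi)$, $p=1$ and $\Gamma\ne\Gamma^+$, and put
\[
m=\frac{F(0,1,\dots,1)}{F_1(0,1,\dots,1)}.
\]
\begin{itemize}
\item[(1)] If $m<5+2\sqrt6$, then for all large $r$ the flow from $C_{\theta,r}(e)$ stays strictly convex and converges to a flat ball.
\item[(2)] If $m\ge5+2\sqrt6$, then no rotationally symmetric solution stays strictly convex and converges to a flat ball.
\end{itemize}
\end{thm}

For $F=(E_k/E_\ell)^{1/(k-\ell)}$ with $\ell<k<n$ one finds $m=(n-k)(n-\ell)/n$. For the inverse mean curvature flow $m=n-1$, so (1) holds for $n\le10$ and (2) holds for $n\ge11$. We do not know whether Theorem \ref{crit} extends to solutions without symmetry. Non-concave $F$ and higher order convergence at $T^*$ are not treated here.

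The plan is as follows. In \S\ref{S2} we describe $\K$ by its Gauss map and introduce a number $d$ which measures the distance from the flat balls. In \S\ref{S3} we bound the curvature and the speed while $d$ stays positive. In \S\ref{S4} we prove convergence and Corollary \ref{weak}. The examples in \S\ref{S5} complete Theorem \ref{main} and prove Theorem \ref{sharp}. Theorem \ref{crit} is proved in \S\ref{S6}.

\section{Preliminaries}\label{S2}

Throughout we write $c=\cos\theta$ and $s=\sin\theta$. The induced metric, its connection and the second fundamental form are $g$, $\nabla$ and $h$.

\subsection{Capillary hypersurfaces in the ball}
Differentiating \eqref{bc} along the boundary shows that $\mu$ is a principal direction. Complete it by principal directions $e_\alpha$ tangent to $\partial\Sigma$, and put
\[
q_i=\frac{1+c\kappa_i}{s}.
\]
The same differentiation shows that the $q_\alpha$ are the principal curvatures of $\partial\Sigma$ in $\Sigma$. Differentiating $h(e_\alpha,\mu)=0$ and using the Codazzi equation gives
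\begin{equation}\label{hab}
\nabla_\mu h_{\alpha\alpha}=q_\alpha(\kappa_\mu-\kappa_\alpha).
\end{equation}
These identities are those of \cite{WX}, and they hold for every $\theta\in(0,\pi)$. We define
\[
y=x+c\nu,\qquad v=-\ip y\nu=-c-\ip x\nu,\qquad d=\max v,\qquad \Omega=\nu(\bar\B^n).
\]
On the boundary $y=s\mu$ and $v=0$. The field $y$ also appears in \cite{WX}, and for $\theta\le\frac\pi2$ the inequality $v\ge0$ below is proved in \cite{PS}.

\begin{lem}\label{geom}
Let $\Sigma\in\K$ satisfy $\kappa_i\le\kappa_0$, where $r_0:=\kappa_0^{-1}+c>0$.
\begin{itemize}
\item[(1)] $v>0$ in $\B^n$.
\item[(2)] If $P\ne P'$, then $\nu(P)\neq\nu(P')$, and both $\ip{x(P')-x(P)}{\nu(P)}$ and $\ip{y(P')-y(P)}{\nu(P)}$ are negative.
\item[(3)] $\Sigma$ is properly embedded in $\bar\B^{n+1}$.
\item[(4)] If $v(P)=d$, then $\Omega$ contains the geodesic ball of radius $d$ about $\nu(P)$ and lies in the closed one of radius $\sqrt{2d/r_0}$.
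\end{itemize}
\end{lem}

\begin{proof}
Give $\bar\B^n$ the metric $\bar g=\nu^*g_{\Sp^n}$, which has constant curvature one. Its boundary has principal curvatures $q_\alpha/\kappa_\alpha>0$. Hence any two points are joined by a geodesic. Moreover, every boundary point has a focal point at distance less than $\frac\pi2$, so all points are at distance less than $\frac\pi2$ from the boundary.

The support function $\sigma=\ip x\nu$ satisfies $\bar\nabla\sigma=x^\top$ and $\bar\nabla^2\sigma+\sigma\,\mathrm{id}=\mathcal W^{-1}$. Thus $\bar\nabla^2v+v\,\mathrm{id}=-(\mathcal W^{-1}+c)$. Along a unit speed geodesic we therefore have
\begin{equation}\label{sturm}
v''+v\le-r_0,\qquad\text{and so}\qquad v(\ell)<v(0)\cos\ell+v'(0)\sin\ell\quad\text{for }0<\ell\le\pi.
\end{equation}

(1) Otherwise $v$ has a nonpositive minimum at an interior point. Follow a shortest geodesic from that point to the boundary. Its length $\ell$ is less than $\frac\pi2$, and \eqref{sturm} gives $0<v(0)\cos\ell\le0$, which is absurd.

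(2) By (1) and \eqref{sturm} there is no geodesic of length $\pi$. So a geodesic from $P$ to $P'$ is mapped by $\nu$ to a great circle arc of length in $(0,\pi)$, and $\nu(P)\ne\nu(P')$. At arclength $\tau>0$ on it, $\nu(P)=\cos\tau\,\nu-\sin\tau\,\nu'$. Hence
\[
\ip{x'}{\nu(P)}=-\sin\tau\,\ip{\mathcal W^{-1}\nu'}{\nu'}<0 .
\]
The same holds for $y$, with $\mathcal W^{-1}+c>0$ in place of $\mathcal W^{-1}$. Now integrate.

(3) By (2), $x$ is injective. Also $\frac12\nabla^2|x|^2=g+(c+v)h>0$, so $|x|<1$ in the interior.

(4) We have $|\bar\nabla v|=|x^\top|\le1$, so $P$ has distance at least $d$ from the boundary. Along geodesics from $P$ we have $v'(0)=0$ and $v''\le-r_0$, so $0\le v\le d-r_0\tau^2/2$.
\end{proof}

\subsection{Properties of the curvature function}
If $\Gamma\neq\Gamma^+$, then the connected set $\Gamma$ meets $\partial\Gamma^+$. Since $\Gamma$ is a symmetric cone and $\Gamma+\overline{\Gamma^+}\subset\Gamma$, it then contains every nonnegative vector with at most one zero entry.

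For $\kappa\in\Gamma^+$ we have
\begin{equation}\label{Fprop}
F\le\max_i\kappa_i,\qquad \sum_iF_i\kappa_i^2\le F\max_i\kappa_i,\qquad\sum_iF_i\ge1.
\end{equation}
The first two follow from monotonicity and Euler's identity. The third follows from concavity, as $1\le F+\sum F_i(1-\kappa_i)=\sum F_i$.

We write $\dot F$ and $\ddot F$ for the derivatives of $F$ as a function of symmetric matrices. A concave symmetric function of the eigenvalues is concave in the matrix; see \cite[\S2]{AMZ}.

\begin{lem}\label{face}
Let $F^\flat$ be inverse concave. Let $\kappa\in\Gamma$ satisfy $\kappa_1=\dots=\kappa_N=0$ for some $N\ge1$, and $\kappa_l>0$ for $l>N$. If $B$ is symmetric and $B_{kl}=0$ for $k\le N$, then at $\operatorname{diag}(\kappa)$
\[
2\sum_{k,l>N}\frac{F_k}{\kappa_l}B_{kl}^2\ \ge\ \frac2F\dot F(B)^2-\ddot F(B,B).
\]
\end{lem}

\begin{proof}
Delete the first row and column, and put $S=\operatorname{diag}(\kappa_2+\varepsilon,\dots,\kappa_n+\varepsilon)$. The path $S(\tau)=(S^{-1}-\tau S^{-1}BS^{-1})^{-1}$ has $S'(0)=B$ and $S''(0)=2BS^{-1}B$. By hypothesis $1/F^\flat(S(\tau))$ is concave in $\tau$. Compute its second derivative at $\tau=0$ and let $\varepsilon\to0$.
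\end{proof}

\subsection{Evolution equations}
Put $f=F^{-p}$. We parametrize the flow so that $\partial_tx=f\nu+\mathcal T$, where $\mathcal T$ is tangential and equals $f\cot\theta\,\mu$ on the boundary. Then (see \cite{WX})
\begin{equation}\label{first}
\partial_t\nu=-\nabla f+\mathcal W\mathcal T,\qquad \partial_th_i^j=-\nabla_i\nabla^jf-f(h^2)_i^j+\nabla_{\mathcal T}h_i^j.
\end{equation}
Let $a^{ij}=pF^{-p-1}\dot F^{ij}$, $a(h^2)=a^{ij}(h^2)_{ij}$ and $\cL=\partial_t-a^{ij}\nabla_i\nabla_j-\nabla_{\mathcal T}$. The Gauss--Weingarten formulas and Simons' identity give
\begin{gather}
\cL x=(1+p)f\nu,\qquad\cL\nu=a(h^2)\nu,\qquad\cL f=a(h^2)f,\label{ev1}\\
\cL|x|^2=2(1+p)f\ip x\nu-2a^{ij}g_{ij},\label{ev2}\\
\cL h_i^j=\frac{p}{F^{p+1}}\ddot F(\nabla_ih,\nabla^jh)-\frac{p(p+1)}{F^{p+2}}\nabla_iF\nabla^jF+a(h^2)h_i^j-(p+1)f(h^2)_i^j.\label{ev3}
\end{gather}
Differentiating $\ip x\nu=-c$ in time along the boundary gives
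\begin{equation}\label{robin}
\nabla_\mu f=q_\mu f\qquad\text{for }t>0.
\end{equation}
With \eqref{hab}, this becomes
\begin{equation}\label{hmm}
F_\mu\nabla_\mu h_{\mu\mu}=-\frac{q_\mu}pF-\sum_\alpha F_\alpha q_\alpha(\kappa_\mu-\kappa_\alpha).
\end{equation}

In coordinates which flatten $\Sp^n$, a local graph function for \eqref{flow} solves a scalar parabolic equation. Its boundary condition is oblique because $|c|<1$, and its operator is concave on convex solutions because $-F^{-p}$ is concave. We use two standard consequences of the theory of such problems \cite{Ura}, \cite[Chapter XIV]{Lie}, \cite[\S8.5]{Lun}; compare \cite[\S4]{PY}.

\begin{prop}\label{pde}
\begin{itemize}
\item[(1)] A $\theta$-capillary hypersurface with $\kappa\in\Gamma$ has a short time solution of class $C^{2+\alpha,1+\alpha/2}$, unique up to reparametrization. It is smooth except possibly on $\partial\B^n\times\{0\}$. If initial data converge smoothly to such a hypersurface, then their solutions eventually exist on a common time interval and converge there in $C^2$.
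\item[(2)] Suppose that the principal curvatures lie in a compact set $\Lambda\subset\Gamma\cap\overline{\Gamma^+}$ for $t_0\le t<t_1<\infty$. Then for $t\ge t_0+\varepsilon$ each derivative of $h$ is bounded in terms of $\Lambda,\varepsilon,F,p,\theta$, and the solution continues smoothly beyond $t_1$.
\end{itemize}
\end{prop}

\section{Curvature estimates}\label{S3}

Let $\Sigma\in\K$ satisfy $\kappa_i\le\kappa_0$, where $1+c\kappa_0>0$. Let $[0,\bar T)$ be the maximal interval on which the solution exists and is strictly convex. The first three lemmas hold for all $F$, $p$ and $\theta$.

\begin{lem}\label{upper}
On $[0,\bar T)$ we have $\kappa_i\le\kappa_0$. In particular $\Sigma_t\in\K$.
\end{lem}

\begin{proof}
Fix $k>\kappa_0$ with $1+ck>0$. Suppose that the largest principal curvature reaches $k$ for the first time at some point. There $t>0$ and all $q_i>0$.

If the point is interior and $\kappa_1=k$, then \eqref{ev3}, concavity and \eqref{Fprop} give
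\[
0\le\cL h_1^1\le pfk^2-(p+1)fk^2<0.
\]
If it lies on the boundary, then $\nabla_\mu h_{ii}\ge0$ whenever $\kappa_i=k$. When $\kappa_\mu=k$, this contradicts \eqref{hmm}. When $\kappa_\mu<k$, some $\kappa_\alpha$ equals $k$, and this contradicts \eqref{hab}.
\end{proof}

By Lemma \ref{geom} we may regard $v(\cdot,t)$ as a function on the Gauss image $\Omega_t$. Let $d(t)$ be its maximum.

\begin{lem}\label{nested}
On $[0,\bar T)$ the sets $\Omega_t$ decrease, and $-\max f\le d'(t)\le-\kappa_0^{-p}$ for almost every $t$. In particular $\bar T\le\kappa_0^p\,d(0)$. For each $t_1<\bar T$ there is $e\in\Sp^n$ such that $\ip ye\ge d(t_1)$ on $\Sigma_t$ for all $t\le t_1$.
\end{lem}

\begin{proof}
At a fixed normal direction the support function has time derivative $f$, so $\partial_tv=-f$. Let $\omega\in\operatorname{int}\Omega_{t_1}$ and let $t$ decrease from $t_1$. As long as $\omega\in\operatorname{int}\Omega_t$, we have $v(\omega,t)\ge v(\omega,t_1)>0$. Since $v=0$ on $\partial\Omega_t$, it follows that $\omega\in\operatorname{int}\Omega_t$ for all $t\le t_1$.

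The maximum of $v$ is interior, and $f\ge\kappa_0^{-p}$ by \eqref{Fprop}. This gives the bounds on $d'$. Finally, let $-e$ be a maximum point of $v(\cdot,t_1)$. Lemma \ref{geom}(2) gives $\ip ye\ge v(-e,t)\ge d(t_1)$.
\end{proof}

\begin{lem}\label{speed}
If $0<t_1<\bar T$ and $d(t_1)\ge d_0>0$, then
\[
f\le C\bigl(1+t^{-p/(p+1)}\bigr)\qquad\text{for }0<t\le t_1,
\]
where $C$ depends only on $p,\theta,\kappa_0$ and $d_0$.
\end{lem}

\begin{proof}
Take $e$ from Lemma \ref{nested}. Put $q_0=\min\{1,1+c\kappa_0\}$, so that $q_\mu\ge q_0>0$. Define
\[
w=\ip ye-\frac{d_0}2-\delta|x|^2,\qquad\delta=\frac{q_0d_0}4.
\]
Then $d_0/4\le w\le2$. On the boundary $y=s\mu$, so $\nabla_\mu\ip ye=(1+c\kappa_\mu)\ip\mu e=q_\mu\ip ye$. Therefore
\[
\nabla_\mu w-q_\mu w=q_\mu\Bigl(\frac{d_0}2+\delta\Bigr)-2\delta s>0 .
\]
By \eqref{robin}, the spatial maximum $u(t)$ of $f/w$ is attained only in the interior.

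By \eqref{Fprop} we have $a(h^2)\le p\kappa_0f$ and $a^{ij}g_{ij}\ge pf^{1+1/p}$. Hence \eqref{ev1} and \eqref{ev2} give
\[
\cL f\le Cf^2,\qquad\cL w\ge2\delta pf^{1+1/p}-Cf .
\]
At a maximum point $\partial_t\log(f/w)\le\cL f/f-\cL w/w$. Thus $u'\le Cu^2-C^{-1}u^{2+1/p}$ almost everywhere, and the estimate follows by integration.
\end{proof}

The next lemma is of constant rank type; compare \cite{AMZ,BG}.

\begin{lem}\label{strict}
Assume (b). Let $\Sigma_t$, $t_0\le t\le t_1$, be a smooth weakly convex solution. If $\Sigma_{t_0}$ is strictly convex at one point, then $\Sigma_t$ is strictly convex for $t_0<t\le t_1$.
\end{lem}

\begin{proof}
Let a smooth function $\varphi$ touch the least principal curvature $\kappa_1$ from below at an interior point, in a backward parabolic neighbourhood. We claim that at this point
\begin{equation}\label{visc}
\cL\varphi\ge-C(\varphi+|\nabla\varphi|),
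\end{equation}
with $C$ depending only on the solution.

Diagonalize $h$, with $\kappa_1=\dots=\kappa_N<\kappa_{N+1}\le\dots\le\kappa_n$. By \cite[Lemma 5]{BCD},
\begin{equation}\label{bcd}
\nabla_kh_{ij}=\nabla_k\varphi\,\delta_{ij}\quad(i,j\le N),\qquad
\nabla_k\nabla_k\varphi\le\nabla_k\nabla_kh_{11}-2\sum_{l>N}\frac{(\nabla_kh_{1l})^2}{\kappa_l-\kappa_1}.
\end{equation}
Also $\partial_t\varphi\ge\partial_th_1^1$. With $B=\nabla_1h$, the Codazzi equation and \eqref{ev3} give
\[
F^2\cL\varphi\ge X-Y-C\kappa_1,\qquad
X=2\sum_{k,l>N}\frac{F_kB_{kl}^2}{\kappa_l-\kappa_1},\qquad Y=\frac2F\dot F(B)^2-\ddot F(B,B).
\]
Here $X\ge0$ and $|Y|\le C$. So it suffices to prove \eqref{visc} when $\kappa_1$ is less than a small fixed constant. The eigenvalues of $h-\kappa_1g$ then lie in a fixed compact subset of $\Gamma$.

Let $B'$ be obtained from $B$ by setting its first $N$ rows and columns to zero. For $k\le N$ we have $B_{kl}=\nabla_lh_{1k}$, so $|B-B'|\le C|\nabla\varphi|$ by \eqref{bcd}. Define $X'$ and $Y'$ like $X$ and $Y$, but with $B'$ in place of $B$, and with $F$ and its derivatives evaluated at $h-\kappa_1g$. Lemma \ref{face} gives $X'\ge Y'$. As $F$ is smooth and $F_k>0$, we also have
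\[
X\ge(1-C\kappa_1)X',\qquad|Y'|\le C,\qquad|Y-Y'|\le C(\kappa_1+|\nabla\varphi|).
\]
Hence $X-Y\ge(1-C\kappa_1)Y'-Y\ge-C(\kappa_1+|\nabla\varphi|)$, which proves \eqref{visc}.

The strong maximum principle and Hopf's lemma are proved by comparison with smooth barriers, so they apply to \eqref{visc}. The first gives $\kappa_1>0$ in the interior for $t>t_0$. If $\kappa_1=0$ at a boundary point with $t>t_0$, the second gives $\nabla_\mu h_{ii}<0$ for each null direction $e_i$ there. But by \eqref{hab} and \eqref{hmm}, with $p=1$ and $c\ge0$,
\[
\nabla_\mu h_{\alpha\alpha}=\frac{\kappa_\mu}s\ge0\quad\text{if }\kappa_\alpha=0,\qquad
F_\mu\nabla_\mu h_{\mu\mu}=\frac cs\sum_\alpha F_\alpha\kappa_\alpha^2\ge0\quad\text{if }\kappa_\mu=0 .
\]
This contradiction completes the proof.
\end{proof}

\section{Convergence to a flat ball}\label{S4}

We show that loss of convexity is the only obstruction to convergence.

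\begin{prop}\label{alt}
Let $\Sigma\in\K$, with $F$, $p$ and $\theta$ arbitrary. Exactly one of the following holds.
\begin{itemize}
\item[(A)] $\bar T=T^*<\infty$, and $\Sigma_t$ converges to a flat ball in $C^{1,\alpha}$ for all $\alpha<1$.
\item[(B)] $\bar T<T^*$, and $\Sigma_{\bar T}$ is weakly but not strictly convex.
\end{itemize}
\end{prop}

\begin{proof}
By Lemma \ref{nested}, $\bar T$ is finite and $d(t)$ decreases to some $d_0\ge0$ as $t\to\bar T$.

Suppose $d_0>0$. By Lemmas \ref{upper} and \ref{speed}, for $\bar T/2\le t<\bar T$ the principal curvatures lie in the compact set $\{0\le\kappa_i\le\kappa_0,\ F\ge C^{-1}\}$. This set lies in $\Gamma$, since $F=0$ on $\partial\Gamma$. Proposition \ref{pde}(2) gives $\bar T<T^*$, and (B) follows from the maximality of $\bar T$.

Suppose $d_0=0$. By Lemma \ref{geom}(4), the nested compact sets $\Omega_t$ shrink to a point $-e$. Thus $\nu\to-e$ uniformly. Since $0\le v\le d(t)$, also $\ip xe\to c$ uniformly. For $t$ near $\bar T$, Lemma \ref{geom}(2) shows that $\Sigma_t$ is a graph over a domain in $e^\perp$. By \eqref{bc}, the boundary of this domain tends in $C^1$ to the sphere of radius $s$. The curvatures of $\Sigma_t$ and $\partial\Sigma_t$ are bounded by Lemma \ref{upper}. Interpolation therefore gives $\Sigma_t\to C_{\theta,\infty}(e)$ in $C^{1,\alpha}$. As $F$ vanishes on a flat ball, $\bar T=T^*$.
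\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, $(2)\Rightarrow(1)$]
In case (a), alternative (B) is impossible because $\kappa\in\Gamma^+$ for $t<T^*$. In case (b) it is excluded by Lemma \ref{strict} on $[\bar T/2,\bar T]$. So (A) holds, and $\Sigma_t\in\K$ by Lemma \ref{upper}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{weak}]
Let $\Sigma^j\in\K$ tend to $\Sigma$ in $C^2$. For large $j$ they have a common curvature bound $\kappa_0$ with $1+c\kappa_0>0$. Since $\Sigma$ is not flat, Lemma \ref{geom}(4) gives $d_0>0$ with $d(\Sigma^j)\ge2d_0$. By Lemmas \ref{nested} and \ref{speed},
\[
d(\Sigma_t^j)\ge2d_0-C\bigl(t+t^{1/(p+1)}\bigr)\qquad\text{as long as }d(\Sigma^j_t)\ge d_0 .
\]
So the flows exist, with $d\ge d_0$, on a common interval $[0,t_0]$.

Their areas are bounded by convexity. Lemmas \ref{upper} and \ref{speed} and Proposition \ref{pde}(2) give uniform estimates of all orders for $t$ bounded away from zero. After reparametrization, a subsequence converges to a smooth weakly convex solution $\Sigma_t$ on $(0,t_0]$, with $\kappa_i\le\kappa_0$ and $F>0$. By the speed bound, its Hausdorff distance from $\Sigma$ is at most $C(t+t^{1/(p+1)})$.

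In case (a), $F>0$ means that $\Sigma_t$ is strictly convex. In case (b), Lemma \ref{geom}(4) gives a uniform positive lower bound for $\int_{\Sigma^j_t}\det\mathcal W=|\Omega^j_t|$. Hence each $\Sigma_t$ is strictly convex somewhere, and so everywhere by Lemma \ref{strict}. Now continue the flow from $\Sigma_{t_0}\in\K$.
\end{proof}

\section{Optimality of the hypotheses}\label{S5}

\subsection{Necessity in Theorem \ref{main}}
Suppose that $\Gamma\ne\Gamma^+$ and that every solution starting in $\K$ is strictly convex on all of $[0,T^*)$. We shall prove (b). This gives $(1)\Rightarrow(2)$ and the last assertion of the theorem.

By Lemmas \ref{upper} and \ref{geom}(1), all these solutions have $h\ge0$ and $v\ge0$. Proposition \ref{pde}(1) then yields:
\begin{itemize}
\item[$(*)$] If $\Sigma$ is a smooth limit of members of $\K$ and has $\kappa\in\Gamma$, then its flow satisfies $h\ge0$ and $v\ge0$ for a short time.
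\end{itemize}
We test $(*)$ at interior points at $t=0$, taking $\mathcal T=0$ near them. Fix a smooth even function $\psi$ on $\R$ with $\psi(r)=|r|$ for $|r|\ge\frac12$ and $\psi''>0$ on $(-\frac12,\frac12)$.

\medskip
\emph{Step 1: $p=1$ and $\theta\le\frac\pi2$.} For small $\sigma>0$ and $\varepsilon\ge0$ let
\[
u(\xi)=\sigma\psi(|\xi|)+\varepsilon(1+|\xi|^2),\qquad\xi\in\bar\B^n .
\]
On $\partial\B^n$ we have $u=\xi\cdot Du=\sigma+2\varepsilon$. So a suitable dilation $y$ of the graph of $u$ satisfies $y=s\mu$ on the boundary. Let $\nu$ be its downward normal and $\kappa_i'\ge0$ its principal curvatures, which are small. Then $x=y-c\nu$ is an immersion with the same $\nu$ and $\mu$, and it satisfies \eqref{bc}. Its principal curvatures are $\kappa_i=\kappa_i'/(1-c\kappa_i')$.

For $\varepsilon>0$ this hypersurface belongs to $\K$. For $\varepsilon=0$ at most one $\kappa_i$ vanishes at each point, so $(*)$ applies.

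Let $\varepsilon=0$. On $\frac12<|\xi|<1$, the map $y$ parametrizes a cone with vertex at the origin, so $v=0$ there. This part of $\Sigma$ is ruled by segments with direction $e_1=y/|y|$ and arclength $|y|$. We have $x^\top=y$, $\kappa_1=0$, and the other principal radii equal
\[
\varrho=\frac{|y|}\sigma-c .
\]
Thus $f$ is a constant multiple of $\varrho^p$. By \eqref{first}, at $t=0$,
\[
\partial_th_1^1=-\frac{p(p-1)}{\sigma^2\varrho^2}\,f,\qquad
\partial_tv=-f+\ip x{\nabla f}=\Bigl(p-1+\frac{pc}\varrho\Bigr)f .
\]
By $(*)$ both are nonnegative. The first gives $p\le1$. Since $\varrho\to\infty$ as $\sigma\to0$, the second gives $p\ge1$, and then $c\ge0$.

\medskip
\emph{Step 2: $F^\flat$ is inverse concave.} We graft into a cap a ruled patch of the kind used in \cite[\S5]{AMZ}. Fix $r=(r_2,\dots,r_n)$ with positive entries, and $b\in\R^{n-1}$. Near $\xi=0$ define the convex functions
\[
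w_\varepsilon(\xi)=\frac12\sum_{k=2}^n\frac{\xi_k^2}{r_k+b_k\xi_1}+\varepsilon|\xi|^2,\qquad\varepsilon\ge0 .
\]
Take a $\theta$-capillary spherical cap of radius less than $\min r_k$. Near its vertex, write it as the graph of a convex function $u_0$ with $u_0(0)=0$ and $Du_0(0)=0$. Then $D^2u_0(0)>D^2w_0(0)$. So there are small $\delta,\eta>0$ such that $u_0-w_\varepsilon\ge2\eta$ on $|\xi|=\delta$ for all small $\varepsilon$. On $|\xi|\le\delta$, replace $u_0$ by
\[
u=\frac12\Bigl(u_0+w_\varepsilon+\eta+\eta\,\psi\Bigl(\frac{u_0-w_\varepsilon-\eta}\eta\Bigr)\Bigr).
\]
This function equals $u_0$ near $|\xi|=\delta$ and $w_\varepsilon+\eta$ near $0$. Moreover
\[
D^2u\ge\tfrac12(1+\psi')D^2u_0+\tfrac12(1-\psi')D^2w_\varepsilon .
\]
Since $c\ge0$, the modified cap belongs to $\K$ for $\varepsilon>0$. For $\varepsilon=0$ it has at most one vanishing principal curvature at each point, so $(*)$ applies.

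Let $\varepsilon=0$. Over the $\xi_1$-axis near $0$ the hypersurface contains a straight segment, along which $Du=0$. On it $\kappa_1=0$ and the other principal radii are $r_k+b_k\xi_1$. Hence $f=(F^\flat)_*(r+\xi_1b)$ on the segment. By $(*)$ and \eqref{first},
\[
0\le\partial_th_1^1=-\frac{d^2}{d\xi_1^2}\Big|_{\xi_1=0}(F^\flat)_*(r+\xi_1b).
\]
As $r$ and $b$ are arbitrary, $F^\flat$ is inverse concave. Theorem \ref{main} is proved.\qed

\subsection{Proof of Theorem \ref{sharp}}
Fix $e\in\Sp^n$ and $0<\eta<1-|c|$. Consider the ellipsoid of revolution whose axis is the segment from $-\eta e$ to $e$ and whose other semi-axes equal $\delta$. For $l\in(0,1)$, let $\bar x$ parametrize its part $\{\ip{\bar x}e\le l\}$, with outward normal $\nu$.

As $\delta\to0$, we have $\bar x\to le$ and $\mu\to e$ on the boundary, locally uniformly in $l$. So we can choose $l=l_\delta\to s$ such that $\ip{\bar x}\mu=s$ on the boundary. By symmetry $\bar x=s\mu+b_\delta\nu$ there, with a constant $b_\delta\to0$. Let $\Sigma$ be the outer parallel hypersurface
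\[
x=\bar x+(|c|-b_\delta)\nu .
\]
It is embedded, satisfies \eqref{bc}, and has $0<\kappa_i<(|c|-b_\delta)^{-1}$.

On $\Sigma$ we have $\ip\nu e\le o(1)$. Hence $0<\ip x\nu\le\eta+|c|+o(1)<1$ for small $\delta$. At an interior critical point of $|x|$ we have $|x|=\ip x\nu$. It follows that $|x|<1$ in the interior, so $\Sigma$ is properly embedded.

By uniqueness, the flow from $\Sigma$ is rotationally symmetric. Its vertex has normal $-e$, so the only possible limit is $C_{\theta,\infty}(e)$. But the vertex starts at height $\ip xe=c-\eta+b_\delta<c$, and this height decreases in time. So the flow does not converge to a flat ball.\qed

\section{Proof of Theorem \ref{crit}}\label{S6}

In this section $p=1$, $c<0$ and $\Gamma\neq\Gamma^+$. For $z\ge0$ put
\[
\Phi(z)=F(z,1,\dots,1),\qquad M(z)=\Phi(z)/\dot\Phi(z),
\]
where a dot denotes $d/dz$. Since $\Phi$ is concave, $\dot M\ge1$ and $M\ge M(0)=m$. We also set
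\[
\lambda=\frac{m+1}2,\qquad\beta=ms^\lambda|\cot\theta|>0 .
\]
The equation $\lambda^2=3m$ has the roots $m=5\pm2\sqrt6$.

\subsection{Rotationally symmetric solutions}
Let $\Sigma_t$ be strictly convex and rotationally symmetric, with $\nu=-e$ at the vertex. Let $\rho$ be the distance from the axis, $\phi$ the angle between $\nu$ and $-e$, and $R(t)$ the boundary value of $\phi$. We only consider times with $R<\theta-\frac\pi2$.

Put $Q=\sin\phi$ and $\tau=\log\rho$. Primes denote $\partial_\tau$, and $\partial_t$ is taken at fixed $\rho$. The meridian curvature is $Q_\rho$ and the other principal curvatures equal $Q/\rho$. Their ratio $z$ and the speed are
\[
z=(\log Q)',\qquad f=\frac{\rho}{Q\,\Phi(z)} .
\]
At the vertex $z=1$. By \eqref{bc}, $\partial\Sigma_t$ lies at spherical distance $\theta-R$ from $e$, so $\rho=\sin(\theta-R)\in[s,1]$ there. The boundary moves with speed $f/s$, and so
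\begin{equation}\label{Rt}
\frac{dR}{dt}=-\frac{\cot R+|\cot\theta|}{\Phi(z)}\bigg|_{\partial\Sigma_t}.
\end{equation}

The height $u=\ip xe$ satisfies $u_\rho=\tan\phi$ and $u_t=-f/\cos\phi$. This gives $Q_t=-\cos^2\phi\,f_\rho-fQQ_\rho$. Since $f'/f=1-z-z'/M$, we obtain
\begin{equation}\label{Qt}
A^{-1}\partial_t\log Q=\frac{z'}M+z-1-z\tan^2\phi,\qquad A:=\frac{\cot^2\phi}{\Phi(z)} .
\end{equation}
Differentiate in $\tau$, using $A'/A=-2z(1+\tan^2\phi)-z'/M$. The result is
\begin{equation}\label{zt}
\begin{split}
A^{-1}z_t={}&\frac{z''}M+\Bigl(1+\frac{1-3z}M\Bigr)z'+2z(1-z)-\frac{1+\dot M}{M^2}(z')^2\\
&+\tan^2\phi\,\Bigl(2z(1-z)-\Bigl(1+\frac zM\Bigr)z'\Bigr).
\end{split}
\end{equation}
The boundary condition \eqref{robin} reads $s\cos R\,f'/f=\rho+czQ$, that is,
\begin{equation}\label{zb}
z'=-M\bigl((1-\delta)z+\delta\bigr),\qquad\delta:=|\cot\theta|\tan R .
\end{equation}

Both parts of the theorem rest on the function
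\[
Z=\frac{z\rho^\lambda}Q .
\]
By \eqref{zb}, on the boundary
\begin{equation}\label{Zb}
Z'=-\bigl((1-\delta)M-\lambda+z\bigr)Z-\frac{M\rho^\lambda|\cot\theta|}{\cos R}.
\end{equation}
Consider a point where $\rho^{-1}$, $Z$ and $|Z'|$ are bounded by a given constant. There $z=O(Q)$ and $M=m+O(Q)$. Moreover
\[
z'=Q\rho^{-\lambda}\bigl(Z'-\lambda Z+O(Q)\bigr),\qquad z''=Q\rho^{-\lambda}\bigl(Z''-2\lambda Z'+\lambda^2Z+O(Q)\bigr).
\]
Insert these in \eqref{Qt} and \eqref{zt}. The terms in $Z'$ cancel, because $1+1/m=2\lambda/m$. At such a point we thus have
\begin{equation}\label{Zt}
A^{-1}Z_t=\frac{Z''}M+\frac{3m-\lambda^2}m\,Z+O(R).
\end{equation}

\subsection{The subcritical case}
Let $m<5+2\sqrt6$ and put $\omega=3m-\lambda^2$. Let $\zeta_0$ solve $\zeta_0''+\omega\zeta_0=0$ with $\zeta_0(0)=0$ and $\zeta_0'(0)=1$. We claim that for some $L>0$,
\[
\zeta_0>0\ \text{ on }(0,L],\qquad\zeta_0'(L)<(\lambda-m)\zeta_0(L).
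\]
If $\omega>0$, take $L$ just below the first positive zero of $\zeta_0$. If $\omega\le0$, then $m\le5-2\sqrt6$, so $\lambda>m$. In this case $\zeta_0'/\zeta_0\to\sqrt{-\omega}$ at infinity, and $-\omega=(\lambda-m)^2-2m$. So any large $L$ will do.

The two inequalities persist if the right-hand side of the equation is replaced by a small positive constant. Translate the new solution and multiply it by a large constant. With $\tau_0=\log s-L$, we obtain a function $\zeta$ and a number $\tau_1>\log s$ such that
\begin{equation}\label{zeta}
\begin{gathered}
\zeta(\tau_0)=0,\qquad\zeta>0\text{ on }(\tau_0,\tau_1],\qquad\zeta''+\omega\zeta\ge1,\\
\zeta'+(m-\lambda)\zeta\le-\beta-1\quad\text{on }[\log s,\tau_1].
\end{gathered}
\end{equation}

Start the flow from $C_{\theta,r}(e)$. For large $r$ this cap lies in $\K$, and $R(0)\to0$ as $r\to\infty$. Since $R$ decreases, the boundary value of $\tau$ stays in $[\log s,\tau_1]$. We claim that for large $r$,
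\begin{equation}\label{lowZ}
Z>\zeta\qquad\text{for }\tau\ge\tau_0,\ 0\le t<\bar T .
\end{equation}
At $t=0$ we have $z=1$ and $Z\ge\rho^\lambda/R(0)$, so \eqref{lowZ} holds initially. Consider a first point of equality. It does not lie at $\tau_0$, because $Z>0$. At an interior point we have $Z'=\zeta'$, $Z''\ge\zeta''$ and $Z_t\le0$, whereas \eqref{Zt} and \eqref{zeta} give
\[
A^{-1}Z_t\ge\frac1m-CR(0)>0 .
\]
At a boundary point we have $Z'\le\zeta'$, whereas \eqref{Zb} and \eqref{zeta} give
\[
Z'\ge-(m-\lambda)\zeta-\beta-CR(0)>\zeta' .
\]
Here $C$ is independent of $r$. This proves \eqref{lowZ}.

Suppose that alternative (B) of Proposition \ref{alt} holds. At the vertex of $\Sigma_{\bar T}$ all principal curvatures equal $F>0$, so $Q>0$ away from the axis. The function $z(\cdot,\bar T)$ is positive near the vertex, and it is positive on the boundary by \eqref{lowZ}. In between, \eqref{zt} can be read as a homogeneous linear parabolic equation for $z$ with locally bounded coefficients. The strong maximum principle gives $z(\cdot,\bar T)>0$, which contradicts (B). Hence (A) holds, and part (1) is proved.

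\subsection{The critical and supercritical cases}
Let $m\ge5+2\sqrt6$, so that $\lambda^2\ge3m$ and $5<\lambda<m$. Suppose that a rotationally symmetric solution stays strictly convex and converges to a flat ball. Then $R\to0$ as $t\to T^*$. We work at times so late that $(1-\delta)m>\lambda$. By \eqref{zb} and \eqref{Zb},
\begin{equation}\label{out}
z'<0\quad\text{and}\quad Z'\le-\beta\qquad\text{on the boundary}.
\end{equation}
Since $\Phi\ge\Phi(0)>0$, equation \eqref{Rt} gives $|\frac d{dt}\log R|\le CR^{-2}$. Therefore
\begin{equation}\label{div}
\int^{T^*}R^{-2}\,dt=\infty .
\end{equation}

\emph{Step 1: eventually $z\le2$.} Suppose that the spatial maximum of $z$ is at least $\frac32$. It is attained neither at the vertex nor on the boundary. Since $\Phi(z)\le z$ for $z\ge1$, equation \eqref{zt} gives at a maximum point
\[
z_t\le-\frac{2z(z-1)}{Q^2\Phi(z)}\le-R^{-2}.
\]
The claim follows from \eqref{div}. Now \eqref{Rt} also shows that $T^*<\infty$.

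\emph{Step 2: $Z$ is bounded.} The function $Z$ tends to zero at the vertex. By \eqref{out}, its spatial maximum is therefore interior. At a maximum point, with $k=\lambda-z>0$,
\[
z'=-kz,\qquad z''\le k(k-z)z .
\]
We use \eqref{Qt} and \eqref{zt}, discard the term in $(z')^2$, and apply $M\ge m$ and $m+1=2\lambda$:
\begin{align*}
A^{-1}\partial_t\log Z&\le-k+\frac kM(\lambda-1+2z)+3(1-z)+C\tan^2\phi\\
&\le-\frac{(\lambda-z)(\lambda-2z)}m+3(1-z)+C\tan^2\phi\\
&\le\frac{3m-\lambda^2}m-3z\Bigl(1-\frac\lambda m\Bigr)+C\tan^2\phi\ \le\ C\tan^2\phi .
\end{align*}
Since $A\tan^2\phi\le1/\Phi(0)$ and $T^*<\infty$, we conclude that $Z\le C_0$.

\emph{Step 3: $Z$ cannot stay positive.} Choose $L\ge1$ so large that $C_0+1-\frac\beta2L<\frac\beta2\log s$. On the part of $\Sigma_t$ where $\tau\ge-L$, consider
\[
W=Z+\frac\beta2\tau+\frac{\tau^2}{L^2}.
\]
On $\partial\Sigma_t$ we have $\log s\le\tau\le0$. Hence $W>\frac\beta2\log s$ there, and $W'<0$ there by \eqref{out}. At $\tau=-L$ we have $W<\frac\beta2\log s$. So the spatial maximum of $W$ is interior.

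At a maximum point $|Z'|\le\frac\beta2+2$ and $Z''\le-2L^{-2}$. Since $3m-\lambda^2\le0$, equation \eqref{Zt} gives, for $t$ close to $T^*$,
\[
W_t\le-\frac A{mL^2}\le-\frac1{CR^2}.
\]
By \eqref{div}, $\max W\to-\infty$ as $t\to T^*$. This contradicts $\max W>\frac\beta2\log s$, and completes the proof of Theorem \ref{crit}.\qed

\end{document}
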